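# Equivariant K-theory and trace maps for Schubert varieties of all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löwit studied truncating invariants of Schubert varieties in the finite and affine Grassmannians of $GL_n$. We treat Schubert varieties in all finite, affine and Kac–Moody partial flag varieties. For the action of the maximal torus or a Levi subgroup, including loop rotation in the affine case, we compute every finitary localizing invariant, whether truncating or not. In particular, equivariant algebraic K-theory agrees with $KH$, and the Dennis trace identifies $K_0\otimes k$ with the whole of equivariant Hochschild homology. This holds in every characteristic, without linear reductivity. For arbitrary linearly reductive groups, we compute all truncating invariants of all projective schemes with an equivariant paving.

## 1. Introduction

Let $k$ be a field. A *(quasi-)projective $G$-scheme* is one with a $G$-linearized ample line bundle, where $G$ is an affine group scheme of finite type. A *localizing invariant* $E$ is a functor from small idempotent-complete $k$-linear stable categories to spectra that sends exact sequences to fibre sequences. It is *finitary* if it preserves filtered colimits. It is *truncating* if $E(A)\simeq E(\pi_0A)$ for connective algebras $A$. Write
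$$\operatorname{Perf}^G(X)=\operatorname{Perf}([X/G]),\qquad E^G(X)=E(\operatorname{Perf}^G(X)).$$
Functors on complexes are derived.

### Previous results

The main theorem of Löwit [L2] makes three assertions for a linearly reductive group $G$ acting on a "simple variety" $X$.

* **(I)** If $k=\bar k$ has characteristic $p$, then $K^G(X;\mathbb F_p)\simeq TC^G(X;\mathbb F_p)$.
* **(II)** If $k=\mathbb Q$, then $K_0^G(X)\otimes\mathbb Q\cong (HC^-)_0^G(X)$, and $K_i^G(X)\cong KH_i^G(X)\oplus (HC^-)_i^G(X)$ for $i\ge1$.
* **(III)** $KH_*^G(X)\cong KH^G_0(X)\otimes K_*(k)$. If $k=\mathbb C$, then $KH_0^G(X)\cong K^G_{\mathrm{top},0}(X)$.

It also asserts that $KH_0^G(X)$ is finite projective over the representation ring $R(G)$. The principal examples are the Schubert varieties in ordinary Grassmannians and in the affine Grassmannian of $GL_n$. The extension to other types is stated as an expectation in [L2, §1.3.3].

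Topological equivariant K-theory is understood in all types [KK, L3]. The introduction of [L3] (September 2026) states the expectation that its results hold for $KH$, and records this only in type A. The Dennis trace was shown to be an isomorphism for affine Schubert varieties of $GL_n$ over $\mathbb F_p$ after perfection [L1].

### New results

A *Schubert variety* will mean a reduced finite union $X$ of closures $X_v$ of $B$-orbits in one of the following:

* a partial flag variety of a split reductive group $\mathbf G$, with maximal torus $T$ and Borel subgroup $B$;
* a partial affine flag variety of $\mathbf G$, where $T$ and the Iwahori subgroup $B$ are **extended by loop rotation**;
* a Kac–Moody partial flag variety, with its standard $T\subset B$.

Fix a standard parabolic (or parahoric) subgroup $P\supset B$ with finite Weyl group that stabilizes $X$. Let $L\supset T$ be its Levi subgroup. The choice $P=B$, $L=T$ is always allowed. For $X=\mathrm{Gr}_{\le\mu}$ one may take $L=\mathbf G\times\mathbb G_m^{\mathrm{rot}}$. Choose a $T$-fixed point in each $P$-orbit of $X$, and let $P_1,\dots,P_m\subset L$ be the stabilizers.

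**Theorem A.** *Over any field, there is a functor $\prod_j\operatorname{Perf}(BP_j)\to\operatorname{Perf}^L(X)$ inducing*
$$\bigoplus_{j=1}^m E(BP_j)\simeq E^L(X)$$
*for every finitary localizing invariant $E$. Moreover:*

1. *$K^L(X)\simeq KH^L(X)$ and $K_*^L(X)\cong K_0^L(X)\otimes K_*(k)$. If $k=\mathbb C$, then $K_0^L(X)\cong K^L_{\mathrm{top},0}(X)$.*
2. *$HH^L(X/k)$ is concentrated in degree $0$, and the traces give*
$$K_0^L(X)\otimes k\cong (HC^-)^L_0(X/k)\cong HH_0^L(X/k).$$
3. *If $k$ is separably closed of characteristic $p$, then $K^L(X;\mathbb F_p)\simeq TC^L(X;\mathbb F_p)$.*
4. *For $L=T$, the functor $F\mapsto (R\Gamma(X_v,F|_{X_v}))_{X_v\subset X}$ induces $E^T(X)\simeq\bigoplus_vE(BT)$. In particular, $K_0^T(X)$ is a free $R(T)$-module with a basis dual to the classes $[\mathcal O_{X_v}]$.*

Theorem A goes beyond [L2] already in type A. It replaces $KH$ by $K$ in (III), and $\mathbb Q$ by any field in the degree-zero part of (II). It allows groups such as $GL_n\times\mathbb G_m$ in characteristic $p$, which are not linearly reductive. Part 1 gives the comparison expected in [L3] in all types, and for $K$ as well as $KH$. Part 2 requires no perfection.

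For smaller groups $K$ and $KH$ can differ, as they do non-equivariantly for the quadric cone [L2, Example 4.7]. Our second theorem covers such groups.

A *$G$-cell* over a smooth projective $G$-scheme $Z$ is a composite $C\to Z$ of equivariant torsors under vector bundles. A *$G$-paving* of $X$ is a chain of closed $G$-subschemes $\emptyset=X_0\subset\dots\subset X_n=X$ in which each $X_i\setminus X_{i-1}$ is a $G$-cell over some $Z_i$. There is no assumption on the singularities of $X$.

**Theorem B.** *Let $G$ be linearly reductive, and let $X$ be a projective $G$-scheme with a $G$-paving. There is a $\operatorname{Perf}(BG)$-linear functor $\operatorname{Perf}^G(X)\to\prod_i\operatorname{Perf}^G(Z_i)$ inducing*
$$E^G(X)\simeq\bigoplus_iE^G(Z_i)$$
*for every truncating invariant $E$.*

Call a linearly reductive group *split* if its irreducible representations have endomorphism ring $k$.

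**Corollary C.** *Let $G$ be split linearly reductive. Then (I), (II) and (III) hold in each of the following cases.*

* *(a) $X$ is any projective $G$-scheme paved by representations of $G$.*
* *(b) $X$ is a Schubert variety, $G$ acts through a homomorphism to $L$, and the derived group of $L$ is simply connected. Taking $L=T$, this includes every Schubert variety with every subgroup of $T$, such as the trivial group.*
* *(c) $X$ is a Schubert variety, $G$ is split connected reductive, and $G$ acts through a homomorphism to $L$ whose image contains the derived group.*

*In (I) it suffices that $k$ be separably closed. In cases (a) and (b), $KH_0^G(X)$ is finite free over $R(G)$.*

One of the rules defining simple varieties in [L2] is too permissive. Section 6 exhibits a simple variety for which (III) fails. The treatment of Schubert varieties in [L2] uses that rule. Our proofs do not, so Corollary C also supplies a proof of the type A statements.

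**Sources of the ideas.** Theorem A uses the window theorem of Halpern-Leistner [HL, §2.4], which is related to [Te, BFK]. We reprove the case we need. The point is that it applies to singular Schubert varieties, because the strata *transverse* to the cells are regularly embedded. This is a form of the Kazhdan–Lusztig local product structure [KL]. Theorem B combines compact supports, as in [GS], with the graph closures that Karpenko used for smooth cellular varieties [Ka].

## 2. Free categories

An object of a $k$-linear stable category $\mathcal C$ defines a functor $\operatorname{Perf}(k)\to\mathcal C$. By additivity we obtain a natural map
$$K_0(\mathcal C)\otimes E_*(k)\to E_*(\mathcal C).$$
Call $\mathcal C$ *free* if $K_0(\mathcal C)$ is a free abelian group and this map is bijective for every finitary $E$. Equivalently, some functor $\Psi:\bigoplus_I\operatorname{Perf}(k)\to\mathcal C$ induces an equivalence on every finitary invariant. Freeness passes to retracts and is preserved by semiorthogonal gluing.

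**Lemma 2.1.** *$\operatorname{Perf}(BQ)$ is free if $Q$ is split linearly reductive, or if $Q$ is a parabolic subgroup of a split connected reductive group.*

*Proof.* In the first case the category is a direct sum of copies of $\operatorname{Perf}(k)$.

For a Borel subgroup $B'$ with unipotent radical $U$, the characters generate $\operatorname{Perf}(BB')$. The groups $\operatorname{Ext}^*(\chi,\chi')$ are computed by the torus invariants of the complex $\mathcal O(U)^{\otimes\bullet}\otimes\chi^{-1}\chi'$. Choose a cocharacter that grades the augmentation ideal of $\mathcal O(U)$ positively. Ordering characters by their degree gives a semiorthogonal decomposition into direct sums of copies of $\operatorname{Perf}(k)$.

If $Q\supset B'$ is parabolic, then $R\Gamma(Q/B',\mathcal O)=k$ by Kempf vanishing. Restriction and induction therefore make $\operatorname{Perf}(BQ)$ a retract of $\operatorname{Perf}(BB')$. ∎

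**Lemma 2.2.** *Statements 1–3 of Theorem A hold for any free category $\mathcal C$ in place of $\operatorname{Perf}^L(X)$. Also $HC^-_i(\mathcal C/k)=0$ for $i>0$.*

*Proof.* The invariants $K$, $KH$, $HH(-/k)$, $THH$ and Blanc's $K_{\mathrm{top}}$ [Bl] are finitary. Through $\Psi$, statement 1 and the assertions about $HH$ reduce to $\operatorname{Perf}(k)$. Since $HH(\mathcal C/k)$ lies in degree $0$, its homotopy $S^1$-fixed points have the same $\pi_0$ and no positive homotopy groups.

For statement 3 we use the argument given for $BG$ in [L2]. As a cyclotomic spectrum, $THH(\mathcal C)\simeq\bigoplus_I THH(k)$. The functor $TC/p$ preserves colimits of connective cyclotomic spectra [CMM, Theorem 2.7]. Finally, $K(k)/p\simeq TC(k)/p$ for separably closed $k$ of characteristic $p$ [CMM, Theorem 6.1]. ∎

## 3. Removing one stratum

Let $H$ be an affine group scheme of finite type with a central cocharacter $\lambda$. Weights will be $\lambda$-weights, with $(t\cdot f)(y)=f(\lambda(t)^{-1}y)$ on functions. If $\lambda$ acts trivially on $Z$, then $\operatorname{Perf}^H(Z)=\bigoplus_n\mathcal Z_n$, where $\mathcal Z_n$ consists of the complexes of weight $n$.

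**Proposition 3.1** (compare [HL, §2.4]). *Let $U$ be a quasi-projective $H$-scheme. Let $i:S\to U$ be an equivariant regular closed immersion with normal bundle $N$. Let $\pi:S\to Z$ be an affine equivariant retraction onto a closed subscheme on which $\lambda$ acts trivially. Assume that:*

* *$\pi_*\mathcal O_S$ has weights $\ge0$, with weight-zero part $\mathcal O_Z$;*
* *$N|_Z$ has weights $>0$.*

*Put $\Phi=i_*\pi^*$. Then restriction $\operatorname{Perf}^H(U)\to\operatorname{Perf}^H(U\setminus S)$ has a $k$-linear section $\sigma$, and $(\Phi,\sigma)$ induces*
$$E^H(Z)\oplus E^H(U\setminus S)\simeq E^H(U)$$
*for every finitary $E$.*

*Proof.* If $\lambda$ is trivial, then $S=Z$ is open and closed, and there is nothing to prove. Otherwise we pass to its image and assume that $\lambda$ is a closed immersion. By removing open and closed pieces of $S$ one at a time, we may assume that the rank $c$ of $N$ and the weight $\eta$ of $\det N|_Z$ are constant. Every nonempty closed $\mathbb G_m$-stable subset of $S$ meets $Z$.

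By the *weights* of a perfect complex on $U$ or $S$ we mean those of its restriction to $Z$.

*Step 1: if $M\in\operatorname{Perf}^H(S)$ has weights $\ge0$, then $(\pi_*M)_0\simeq(M|_Z)_0$.*

This is local on $Z$, so let $M$ be a perfect graded module over $A=\bigoplus_{n\ge0}A_n$. Its grading is bounded below. If $n$ is its lowest nonzero degree, then $M\otimes_AA_{>0}$ lies in degrees $>n$. Thus $M_n\simeq(M\otimes_AA_0)_n$, which forces $n\ge0$. Hence $M\otimes_AA_{>0}$ has no degree-zero part, as required.

*Step 2: a semiorthogonal decomposition.*

Let $V\in\mathcal Z_n$. Then $\Phi V$ is perfect with weights in $[n-\eta,n]$, and the counit $i^*\Phi V\to\pi^*V$ induces $(\Phi V|_Z)_n\simeq V$. Indeed, these claims can be checked locally and $\mathbb G_m$-equivariantly. There they reduce to the case where $V$ is a twist of $\mathcal O_Z$, and follow from the Koszul complex.

If $F\in\operatorname{Perf}^H(U)$ has weights $\le n$, adjunction and Step 1 give
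$$R\mathrm{Hom}(F,\Phi V)\simeq R\mathrm{Hom}((F|_Z)_n,V).\tag{1}$$
So $\Phi$ is fully faithful on $\mathcal Z_n$. Call its image $\mathcal D_n$.

By Step 1, the identity of $\det N|_Z$ lifts to a map $\pi^*(\det N|_Z)\to\det N$. This map is invertible along $Z$, hence everywhere. Grothendieck duality now gives
$$(\Phi V)^\vee\simeq\Phi(V^\vee\otimes\det N|_Z)[-c],$$
so duality exchanges $\mathcal D_n$ and $\mathcal D_{\eta-n}$.

Let $\mathcal W\subset\operatorname{Perf}^H(U)$ consist of the complexes with weights in $[0,\eta-1]$. We claim that
$$\operatorname{Perf}^H(U)=\langle\dots,\mathcal D_{\eta+1},\mathcal D_\eta,\mathcal W,\mathcal D_{\eta-1},\mathcal D_{\eta-2},\dots\rangle.\tag{2}$$
There are no maps from right to left, by (1) and duality.

For generation, suppose $F$ has highest weight $n\ge\eta$. By (1) there is a map $F\to\Phi((F|_Z)_n)$ that is invertible in weight $n$. Passing to its fibre lowers the highest weight, so we may assume that $F$ has weights $\le\eta-1$. Now suppose its lowest weight is $m<0$. Apply the same construction to $F^\vee$ and dualize. This gives a map $D\to F$, invertible in weight $m$, with $D\in\mathcal D_{m+\eta}$. Its cone has weights in $[m+1,\eta-1]$. After finitely many steps we reach $\mathcal W$, which proves (2).

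*Step 3: restriction $\mathcal W\to\operatorname{Perf}^H(U\setminus S)$ is an equivalence.*

First let $H=\mathbb G_m$. For $F,F'\in\mathcal W$, the complex $M=F^\vee\otimes F'$ has weights $\ge1-\eta$. Filter its local cohomology along $S$ by powers of the ideal of $S$. The graded pieces are
$$R\Gamma\big(S,(\operatorname{Sym}^jN^\vee)^\vee\otimes\det N\otimes i^*M\big)[-c],\qquad j\ge0.$$
The coefficients have weights $\ge1$, so the invariants vanish by Step 1. Hence restriction is fully faithful on $\mathcal W$.

Its image is thick, because $\mathcal W$ is idempotent complete. By (2), the image contains the restriction of every object of $\operatorname{Perf}^{\mathbb G_m}(U)$. In particular it contains the powers of an ample line bundle twisted by characters. These compactly generate $D_{\mathrm{qc}}([(U\setminus S)/\mathbb G_m])$, whose compact objects are the perfect complexes. So restriction is essentially surjective.

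For general $H$, put $\bar H=H/\lambda(\mathbb G_m)$. The map $[U/\mathbb G_m]\to[U/H]$ is an $\bar H$-torsor, whose Čech nerve has terms $[U/\mathbb G_m]\times\bar H^j$. The case just proved applies to each $U\times\bar H^j$. The weight condition is preserved and detected by pullback along the cover and its face maps. Taking the limit over the nerve, fppf descent gives the equivalence for $H$.

Let $\sigma$ be the inverse of this equivalence. The proposition follows from (2), additivity and compatibility with filtered colimits. ∎

## 4. Proof of Theorem A

### The transverse strata

Let $X\subset\mathbb P(V)$ be a projective $H$-scheme, where $\mathbb P(V)$ parametrizes lines. Let $V=\bigoplus V_a$ be the weight decomposition. Define the $H$-stable subschemes
$$U_a=X\setminus\mathbb P(V_{<a}),\qquad S_a=U_a\cap\mathbb P(V_{\le a}),\qquad Z_a=X\cap\mathbb P(V_a).$$
Then $U_a\setminus S_a=U_{a+1}$, and $X^\lambda=\coprod Z_a$ is the fixed-point scheme.

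The charts $\operatorname{Spec}A=X\cap\{\ell\ne0\}$, for $\ell\in V_a^*$, cover $S_a$. On such a chart, the ideal of $S_a$ is generated by $A_{<0}$, and that of $Z_a$ by all the $A_n$ with $n\ne0$. Therefore $U_a\supset S_a\to Z_a$, with the linear projection, satisfies the hypotheses of Proposition 3.1 as soon as $S_a\to U_a$ is a regular immersion.

**Proposition 4.1.** *Suppose that $X$ is geometrically reduced and that the action of $H$ extends to a smooth group $\Gamma\supset H$. Assume that for every $x\in X^\lambda(\bar k)$:*

* *(i) the orbit map $\Gamma\to O:=\Gamma x$ is smooth;*
* *(ii) every $y$ with $\lim_{t\to0}\lambda(t)y=x$ lies in $O$;*
* *(iii) all points of $X^\lambda$ near $x$ lie in $O$.*

*Then every $S_a\to U_a$ is a regular immersion, and $X^\lambda$ is smooth.*

*Proof.* We may assume $k=\bar k$. The locus in $S_a$ where the immersion is not regular is closed and $\mathbb G_m$-stable. It therefore suffices to work at a closed point $x\in Z_a$.

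Take a chart $W=\operatorname{Spec}A$ as above, and let $\mathfrak m$ be the ideal of $x$. Choose homogeneous $f_1,\dots,f_n\in\mathfrak m$ that restrict to a regular system of parameters on $O$ at $x$. Number them so that $f_1,\dots,f_c$ are those of negative weight. Let $\Sigma$ be the zero scheme of $f=(f_i):W\to\mathbb A^n$.

*Step 1: the $f_i$ form a regular sequence at $x$, and $\Sigma$ is reduced at $x$.*

On $\Omega=\{(g,y)\in\Gamma\times X: gy\in W\}$ consider the maps
$$\alpha(g,y)=gy\in W,\qquad\psi(g,y)=(f(gy),y)\in\mathbb A^n\times X.$$
The map $\alpha$ is smooth. The map $\psi$ is a morphism of smooth $X$-schemes. Its fibre over $x$ is smooth at $g=1$ by (i), so $\psi$ is smooth at $(1,x)$. Thus $f\alpha=\mathrm{pr}_1\psi$ is flat at $(1,x)$, and hence $f$ is flat at $x$.

Moreover $\alpha^{-1}(\Sigma)=\psi^{-1}(0\times X)$ is smooth over $X$ at $(1,x)$, so it is reduced there. By faithful flatness, $\Sigma$ is reduced at $x$.

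*Step 2: $A_{<0}$ vanishes on each irreducible component of $\Sigma$ through $x$.*

Let $D$ be the graded domain of such a component, and suppose $D_{<0}\ne0$. Then $\operatorname{Proj}D_{\le0}\to\operatorname{Spec}D_0$ is proper and dominant, hence surjective. So for some $u\in D_{-e}$ with $e>0$, a closed point of $\operatorname{Spec}D[1/u]_0$ lies over the image of $x$. It lifts to a closed point $y\in\operatorname{Spec}D[1/u]$.

Functions of weight zero take the same values at $x$ and $y$. If $h\in D_d$ with $d>0$, then $h^eu^d$ has weight zero and vanishes at $x$, so $h(y)=0$. Therefore $\lim_{t\to0}\lambda(t)y=x$. Also $y\neq x$, since $u(y)\ne0$. By (ii), the curve $\lambda(\mathbb G_m)y\cup\{x\}$ lies in $\Sigma\cap O$. But $x$ is isolated in $\Sigma\cap O$, a contradiction.

*Step 3: conclusion.*

By Steps 1 and 2, $A_{<0}\subset(f_1,\dots,f_n)$ in $\mathcal O_{X,x}$. Hence $f_1,\dots,f_c$ span the negative-weight part of $\mathfrak m/\mathfrak m^2$. For $A'=A/(f_1,\dots,f_c)$, all the rings $A'/\mathfrak m^r$ then have weights $\ge0$. By Krull's intersection theorem, $A'_{<0}$ vanishes in $A'_{\mathfrak m}$. So $S_a$ is cut out at $x$ by the regular sequence $f_1,\dots,f_c$.

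Near $x$, the scheme $\Sigma$ agrees with the reduced union of its components through $x$. That union has a nonnegatively graded coordinate ring. Its fixed-point scheme is the spectrum of the degree-zero subring, so it is reduced. By (iii), $X^\lambda\cap\Sigma$ is therefore the reduced point $x$ locally. Thus the $f_i$ of weight zero generate the maximal ideal of $\mathcal O_{X^\lambda,x}$. Their number is $\dim_xO^\lambda\le\dim_xX^\lambda$, so $X^\lambda$ is smooth at $x$. ∎

### Application to Schubert varieties

We use only the following standard facts [Ku, Ma, PR]. Normality is not needed.

* **(S1)** $X$ is a projective $L$-scheme. The group $P$ acts through a smooth group $\Gamma=\Gamma^+\ltimes L$ of finite type. There is a central cocharacter $\lambda$ of $L$ with $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1$ for all $g\in\Gamma^+$.
* **(S2)** $X$ is a finite disjoint union of cells $C_v=Bx_v$, with $x_v\in X(k)$ fixed by $T$. A product of root subgroups maps isomorphically onto $C_v$. The stabilizer of $x_v$ in $L$ is a parabolic subgroup.

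For $\lambda$, take a cocharacter that vanishes on the roots of $L$ and is positive on the other roots of $P$. This is where loop rotation is needed in the affine case.

We check the hypotheses of Proposition 4.1 with $H=L$. The scheme $X$ is reduced and has a dense smooth open subscheme, so it is geometrically reduced. Each $\Gamma$-orbit contains an open cell $C_v$, so its orbit map has surjective differential by (S2). This gives (i).

For $g\in\Gamma^+$ and $l\in L$ we have
$$\lim_{t\to0}\lambda(t)glx_v=lx_v.$$
Every point therefore lies in the same orbit as its limit, which gives (ii). The formula also shows that the $\lambda$-fixed points of $\Gamma x_v$ form the flag variety $Lx_v$. These finitely many flag varieties are closed and disjoint, which gives (iii).

Consequently $X^\lambda=\coprod_jL/P_j$ as a scheme, and Proposition 3.1 applies to every stratum. Composing the functors $\Phi$ with the sections $\sigma$ gives a functor
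$$\prod_j\operatorname{Perf}(BP_j)=\operatorname{Perf}^L(X^\lambda)\longrightarrow\operatorname{Perf}^L(X)$$
that induces an equivalence on every finitary invariant. By Lemma 2.1, $\operatorname{Perf}^L(X)$ is free. Lemma 2.2 gives parts 1–3.

For part 4, let $L=T$ and $\chi_v(F)=R\Gamma(X_v,F|_{X_v})$. Suppose $x_v\in Z_b$. Every point of $C_v$ has limit $x_v$, so $X_v\subset\mathbb P(\ell_v\oplus V_{>b})$, where $\ell_v$ is the line representing $x_v$. Thus $X_v\subset U_b$, and $X_v\cap S_b$ is the reduced point $x_v$.

In particular, $\chi_v$ is defined on $\operatorname{Perf}^T(U_a)$ for $a\le b$. For $a<b$ it factors through restriction to $U_{a+1}$.

For $a=b$, the functions $f_i$ in Proposition 4.1 all have negative weight, since $C_v$ is contracted to $x_v$. So the local equations of $S_b$ restrict to a regular system of parameters on $C_v$, and the intersection $X_v\cap S_b$ is Tor-independent. Hence $\chi_v\circ\Phi$ is restriction from $Z_b$ to $x_v$.

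Part 4 now follows by descending induction on $a$, using the five lemma and the exact sequences
$$0\to E_*^T(Z_a)\to E_*^T(U_a)\to E_*^T(U_{a+1})\to0.\qquad∎$$

## 5. Pavings

Let $G$ be linearly reductive and $E$ truncating. We use the following known result.

**Proper excision.** *Let $f:Y'\to Y$ be a morphism of projective $G$-schemes that is an isomorphism away from a closed $G$-subscheme $D\subset Y$. Put $E(Y,D)=\operatorname{fib}(E^G(Y)\to E^G(D))$. Then $f^*:E(Y,D)\to E(Y',f^{-1}D)$ is an equivalence.*

For trivial $G$ this is due to Land and Tamme [LT]. For nice groups it is [ES, Corollary 5.2.6]; see [Kh, §1] for the linear formulation. Nice groups include diagonalizable groups and all linearly reductive groups in positive characteristic. For reductive groups in characteristic zero it is [L2, Proposition B.5], which is independent of the definition of simple varieties. Taking $Y'=\emptyset$ gives nil-invariance, so $E(Y,D)$ depends only on the support of $D$.

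Let $C\to Z$ be a $G$-morphism with $C$ quasi-projective and $Z$ smooth projective. A *compactification* consists of a projective $G$-scheme $q:Y\to Z$ and a closed $G$-subscheme $D$, with $Y\setminus D=C$ over $Z$. Since $Z$ is smooth, $q_*$ sends bounded coherent complexes to perfect complexes. We obtain a map
$$\tau_Y:E(Y,D)\to E^G(Y)\xrightarrow{q_*}E^G(Z).$$

**Lemma 5.1.** *Whether $\tau_Y$ is an equivalence does not depend on the compactification.*

*Proof.* Any two compactifications are dominated by the closure of $C$ in their product over $Z$. So consider a morphism of compactifications $f:Y'\to Y$. By excision, it suffices to show that $\tau_{Y'}f^*=\tau_Y$ on homotopy groups.

By the projection formula and additivity, the difference is induced by the functor
$$F\mapsto q_*(F\otimes\mathcal K),\qquad \mathcal K=\operatorname{cone}(\mathcal O_Y\to f_*\mathcal O_{Y'}).$$
The complex $\mathcal K$ is bounded coherent and supported on $D$. It is therefore a finite extension of shifts of equivariant coherent $\mathcal O_D$-modules $\mathcal G$. For each of these,
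$$q_*(F\otimes\mathcal G)=(q|_D)_*(F|_D\otimes\mathcal G).$$
This functor factors through $\operatorname{Perf}^G(D)$, so it induces zero on $\pi_*E(Y,D)$. ∎

**Lemma 5.2.** *If $C\to Z$ is a $G$-cell, then $\tau_Y$ is an equivalence.*

*Proof.* This is clear for $C=Z$. Assume it for $C$, and let $C'\to C$ be an equivariant torsor under a vector bundle $\mathcal E'$ of rank $r$. Then $C'=\mathbb P(\mathcal E)\setminus\mathbb P(\mathcal E')$ for an equivariant extension
$$0\to\mathcal E'\to\mathcal E\to\mathcal O\to0.$$

After a twist by a line bundle, $\mathcal E$ is a subbundle of $V\otimes\mathcal O_C$ for some representation $V$. Replace $Y$ by the closure of $C$ in $Y\times\operatorname{Fl}(r,r+1;V)$. The twisted pair then extends to vector bundles $\mathcal F'\subset\mathcal F$ on $Y$, with invertible quotient $M$.

Put $Y'=\mathbb P(\mathcal F)$ and $Y_\infty=\mathbb P(\mathcal F')$, with projections $\rho$ and $\rho'$ to $Y$. With $D'=Y_\infty\cup\rho^{-1}D$, the pair $(Y',D')$ compactifies $C'$.

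Consider the functors
$$\varphi_j(F)=\rho_*(F(-j))\quad(0\le j\le r),\qquad\varphi'_j(F)=\rho'_*(F(-j))\quad(0\le j<r).$$
By the projective bundle formula, they identify $E^G(Y')$ with $E^G(Y)^{r+1}$ and $E^G(Y_\infty)$ with $E^G(Y)^r$. Indeed, they are unitriangular against the standard semiorthogonal decompositions. The ideal of $Y_\infty$ is $\mathcal O(-1)\otimes\rho^*M^{-1}$, so on homotopy groups
$$\varphi'_j\circ\mathrm{res}=\varphi_j-M^{-1}\varphi_{j+1}.$$
It follows that $\rho_*=\varphi_0$ induces an equivalence $E(Y',Y_\infty)\simeq E^G(Y)$. The same holds over $D$, compatibly, by flat base change.

Excision for the closed cover of $D'$ now gives
$$E(Y',D')\simeq\operatorname{fib}\big(E(Y',Y_\infty)\to E(Y'|_D,Y_\infty|_D)\big)\simeq E(Y,D).$$
This equivalence is induced by $\rho_*$, so it carries $\tau_{Y'}$ to $\tau_Y$. ∎

**Proof of Theorem B.** Let $Y_i\subset X_i\times Z_i$ be the scheme-theoretic closure of the graph of $X_i\setminus X_{i-1}\to Z_i$. Let $p_i:Y_i\to X$ and $q_i:Y_i\to Z_i$ be the projections. The required functor is $(q_{i*}p_i^*)_i$.

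By excision and Lemma 5.2, its last component induces an equivalence
$$E(X,X_{n-1})\simeq E(Y_n,p_n^{-1}X_{n-1})\simeq E^G(Z_n).$$
The other components factor through restriction to $X_{n-1}$. The theorem follows by induction on $n$. ∎

**Proof of Corollary C.** We first show that in each case $X$ has a $G$-paving for which every $\operatorname{Perf}^G(Z_i)$ is free. In case (a) this is Lemma 2.1.

For a Schubert variety, filter $X$ by closed unions of $P$-orbits. An orbit is smooth, and $\lambda$ contracts it onto $Z=L/P_j$. By Białynicki-Birula's theorem [BB, He], the orbit is $\operatorname{Spec}_Z\mathcal A$, where $\mathcal A$ is an equivariant graded algebra that is locally polynomial on generators of positive degree.

Let $\mathcal A^{(d)}$ be the subalgebra generated in degrees $\le d$. Over $\operatorname{Spec}\mathcal A^{(d-1)}$, the scheme $\operatorname{Spec}\mathcal A^{(d)}$ parametrizes extensions of the tautological linear form on $\mathcal A_d\cap\mathcal A^{(d-1)}$ to $\mathcal A_d$. This is an equivariant torsor under a vector bundle. So the orbit is a $G$-cell over $Z$.

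In case (c), $[Z/G]$ is the classifying stack of a parabolic subgroup of $G$, and Lemma 2.1 applies.

In case (b), let $L'$ be the derived group of $L$. Samokhin and van der Kallen [SvdK] construct a full exceptional collection $(\mathcal E_s)$ of $L'$-equivariant complexes on $Z$. Let $T_0$ be the maximal central torus of $L$. The group $L'\cap T_0$ acts on each $\mathcal E_s$ by a character. Extending this character to $T_0$ makes $\mathcal E_s$ equivariant for $L$. The functors $V\mapsto\mathcal E_s\otimes V$ have right adjoints $R\mathrm{Hom}_Z(\mathcal E_s,-)$. They give a semiorthogonal decomposition of $\operatorname{Perf}^G(Z)$ into copies of $\operatorname{Perf}(BG)$, as can be checked after forgetting the action. Hence $\operatorname{Perf}^G(Z)$ is free, and $K_0^G(Z)$ is finite free over $R(G)$.

We now combine Theorem B with Lemma 2.2. All the invariants used below are truncating; see [LT], [Ko] and [L2, Appendix A].

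**(I)** The fibre of $K/p\to TC/p$ vanishes on each $[Z_i/G]$, hence on $[X/G]$.

**(II)** The fibre of $K\otimes\mathbb Q\to HC^-$ has $\pi_0=\pi_{-1}=0$ on each $[Z_i/G]$, hence on $[X/G]$. This gives the isomorphism in degree zero. The pushout of $KH\leftarrow K\to HC^-$ agrees with $HC^-$ on free categories. It therefore has no positive homotopy groups on $[X/G]$, and the Mayer–Vietoris sequence gives the decomposition for $i\ge1$.

**(III)** Apply Theorem B to $KH$ and $K_{\mathrm{top}}$. Since the functor is $\operatorname{Perf}(BG)$-linear, we also get $KH_0^G(X)\cong\bigoplus_iK_0^G(Z_i)$ as $R(G)$-modules. ∎

## 6. A simple variety that violates (III)

Rule (3) of [L2, Definition 2.3] concerns a cokernel $\mathcal F$ of a map of vector bundles, of rank at least $1$ everywhere. It declares $X$ to be simple whenever the scheme $\mathbb P_X(\mathcal F)$ of invertible quotients of $\mathcal F$ is simple.

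**Proposition 6.1.** *The class $\mathscr B_{\mathbb C}$ of [L2] contains a cubic threefold $X$ with $KH_{-1}(X)\cong\mathbb Z^5$.*

*Proof.* Let $M$ be a general $3\times3$ matrix of linear forms on $\mathbb P^4$. Put
$$X=\{\det M=0\},\qquad\mathcal F=\operatorname{coker}(M:\mathcal O_X(-1)^3\to\mathcal O_X^3).$$
Then $\mathcal F$ has rank at least $1$ everywhere, and Cramer's rule gives
$$Y:=\mathbb P_X(\mathcal F)=\{(x,y)\in\mathbb P^4\times\mathbb P^2: yM(x)=0\}.$$
For fixed $y$ these are three linear equations in $x$. They are independent for every $y\in\mathbb P^2$, because a $3\times5$ matrix drops rank in codimension $3$. Thus $Y$ is the projectivization of a rank-two bundle on $\mathbb P^2$. By rules (1) and (2), $Y\in\mathscr B_{\mathbb C}$. By rule (3), $X\in\mathscr B_{\mathbb C}$.

The matrices of rank one form the Segre variety, which has dimension $4$ and degree $6$ in $\mathbb P^8$. So $Y\to X$ is an isomorphism away from six points, over which the fibres are lines $\ell_1,\dots,\ell_6$. Since $Y$ and the lines are smooth, proper excision gives
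$$KH_{-1}(X)=\operatorname{coker}\Big(K_0(Y)\to\mathbb Z^6,\ F\mapsto(\deg F|_{\ell_i})_i\Big).$$
The group $\operatorname{Pic}Y$ is generated by the hyperplane classes of $\mathbb P^2$ and $\mathbb P^4$. They have degrees $1$ and $0$, respectively, on every $\ell_i$. The image is therefore the diagonal, and the cokernel is $\mathbb Z^5$. ∎

The argument for rule (3) in [L2] uses the semiorthogonal decomposition of a derived projectivization. The number of copies of $\operatorname{Perf}(X)$ in that decomposition is the virtual rank of the presenting complex, rather than the rank of its cokernel. The virtual rank is zero in this example, and also for the complex $[\mathcal E\xrightarrow{t}\mathcal E]$ used in [L2] for affine Schubert varieties.
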